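\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem*{question}{Question}
\newtheorem*{introeg}{Example}

\setlist[enumerate,1]{label={\upshape(\roman*)},itemsep=1pt}
\setlist[enumerate,2]{label={\upshape(\roman*)},itemsep=0pt}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\susp}{\mathsf{\Sigma}}
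\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\modal}{{\bigcirc}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\define}[1]{\textbf{\boldmath #1}}

\title{Simple reflective subuniverses, \'etale maps\\ and excluded middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Christensen and Rijke arranged the classes of maps determined by a reflective
subuniverse $L$, and by its iterated subuniverses of separated types
$L', L'', \dots$, into an infinite diagram of inclusions.
We answer the two questions they asked about this diagram.
First, we characterize the $L$ for which every map right orthogonal to the
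$L$-equivalences is $L$-\'etale, and we show that all such $L$ are modalities
if and only if excluded middle holds.
Second, we show that an $L$-\'etale map need not be $L'$-\'etale, and that no
inclusion is missing from the diagram.
We then determine all implications among the conditions that individual
inclusions be equalities, apart from the inclusions that depend on a
presentation of $L$.
A key step is that the sequence $L', L'', \dots$ is constant as soon as two
of its terms agree.
It follows, without Whitehead's principle, that if some iterated suspension
of a map is an equivalence, then so is its first suspension.
\end{abstract}

\tableofcontents

\setcounter{secnumdepth}{0}
\section{Introduction}

A localization can be studied through the limits that it preserves.
For ordinary categories, Cassidy, H\'ebert and Kelly~\cite{CHK} introduced a
hierarchy of exactness conditions on a reflection.
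Near the bottom are the \emph{simple} reflections, for which a single pullback
factors any map into one that the reflection inverts, followed by one whose
naturality square is cartesian.
For spaces, conditions of this kind tend to single out the nullifications;
see~\cite{Far} and the theorem of Farjoun and Scherer on conditionally flat
localizations~\cite{FS}.

In homotopy type theory, localizations appear as reflective subuniverses, and
the role of nullifications is played by modalities~\cite{RSS}.
Cherubini and Rijke showed that every modality is
simple~\cite[Theorem~7.2]{ChR}.
Christensen and Rijke~\cite{CR} then characterized modalities, lex modalities
and cotopological modalities by the coincidence of various classes of maps.
They asked whether simplicity also characterizes modalities, and whether one
of their inclusions, which can fail, has a replacement that always holds.
Our aim is to settle both questions, and more generally to find out which
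further relations hold in their diagram.

We reason in homotopy type theory, and assume neither excluded middle nor
Whitehead's principle unless we say so.
To show that certain implications are unprovable, we use the interpretation
of type theory in $\infty$-toposes~\cite{Shu}, with the same provisos about
its semantics as in~\cite{CR}.

\subsection{Background}

Our notation is that of~\cite{UFP}, and types lie in a univalent universe
$\UU$ closed under the usual higher inductive types.
A \define{reflective subuniverse} $L$ is a class of types, called
\define{$L$-local}, such that each type $X$ has an initial map
$\eta_X : X \to LX$ to an $L$-local type.
For $y : LX$, we write $F_y$ for the fibre of this \define{unit} over $y$.
Following~\cite{Wel,ChR}, we call the fibres $F_{\eta(x)}$, for $x : X$, the
\define{disks} of $X$.
We write $L \subseteq K$ if every $L$-local type is $K$-local.

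A type $A$ is \define{$L$-connected} if $LA$ is contractible.
A map is \define{$L$-local} or \define{$L$-connected} if all of its fibres are.
A map $p : E \to B$ is an \define{$L$-equivalence} if $Lp$ is an equivalence,
and is \define{$L$-\'etale} if the gap map $E \to B \times_{LB} LE$ of its
naturality square is an equivalence.
We call $L$ a \define{modality} if its local types are closed under dependent
sums, \define{lex} if it preserves pullbacks, and \define{accessible} if it is
the localization at a small family of maps $\{f_i\}$.
The types with $L$-local identity types form a reflective subuniverse
$L'$~\cite{CORS}, and $L^{(n)}$ is the $n$-th iterate of this construction.

A map $A \to Z$ is \define{constant} if it is equal to $\lambda a.\,z$ for some
$z : Z$, and $Z$ is \define{$A$-null} if the constant maps give an equivalence
$Z \to Z^A$.
A \define{subtype} of $Z$ is a type that merely embeds in $Z$.
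We use the following facts, often without comment.
\begin{enumerate}[label={(F\arabic*)}]
\item\label{F:closure}
  Local types are closed under retracts, identity types, pullbacks and
  dependent products.
  Also, $L$ is a modality if and only if all units are
  $L$-connected~\cite[Section~1, Theorem~1.32]{RSS}.
\item\label{F:null}
  A map $A \to B$ is an $L$-equivalence if and only if $Z^B \to Z^A$ is an
  equivalence for all local $Z$~\cite[Lemma~2.9]{CORS}.
  So $A$ is $L$-connected if and only if all local types are $A$-null.
  By the universal property of the suspension, $\susp A$ is $L$-connected if
  and only if all identity types of local types are $A$-null.
\item\label{F:sep}
  The units $\eta'$ of $L'$ are surjective, the maps $\ap_{\eta'}$ are
  $L$-localizations, and every $L'$-equivalence is $L$-connected.
  If $L$ is a modality, so is $L'$.
  If $L$ is presented by $\{f_i\}$, then $L'$ is presented by
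  $\{\susp f_i\}$~\cite[2.15--2.17, 2.26, 2.30]{CORS}.
\item\label{F:lex}
  For a lex modality $\modal$, the maps $\ap_\eta$ are $\modal$-localizations.
  Nullification at a family of propositions is a lex
  modality~\cite[Section~3]{RSS}.
\end{enumerate}

Write $\mathcal{M}^\bot$ for the class of maps right orthogonal to all maps in
$\mathcal{M}$.
Here is the right half of the diagram of~\cite{CR}.
(The left half is obtained from it by taking left orthogonal complements.)
\[
\begin{tikzcd}[row sep=1.3em,column sep=2em]
  \{L\text{-\'etale maps}\} \arrow[d,hook,"j_1"'] & \\
  \{L\text{-equivalences}\}^\bot \arrow[d,hook,"j_2"'] & \\
  \{f_i\}^\bot \arrow[d,hook,"j_3"'] & \\
  \{\eta_X\}^\bot \arrow[d,hook,"j_4"'] & \\
  \{L\text{-local maps}\} \arrow[d,hook,"j_5"'] \arrow[dr,hook,dashed,"j_6"] & \\
  \{L\text{-connected maps}\}^\bot \arrow[dr,hook,"j_7"']
    & \{L'\text{-\'etale maps}\} \arrow[d,hook,"j_8"] \\
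  & \{L'\text{-equivalences}\}^\bot
\end{tikzcd}
\]
There is one column for each $L^{(n)}$, and $j_{r+7n}$ denotes the arrow $j_r$
of $L^{(n)}$.
The arrows $j_2$ and $j_3$ refer to a presentation of $L$, although their
composite makes sense without one.
We need the following parts of the main theorem of~\cite{CR}.

\begin{mainthm}[Christensen--Rijke]\label{thm:CR}
Let $L$ be a reflective subuniverse.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{A:incl}
  The solid inclusions hold, and each is strict for some accessible $L$.
  Also, $j_7$ is an equality if and only if the $L$-connected maps are exactly
  the $L'$-equivalences.
\item\label{A:sep}
  $L'$ is a modality $\iff$ $j_8$ is an equality $\iff$ $j_6$ exists.
\item\label{A:mod}
  $L$ is a modality $\iff$ $j_4$ is an equality $\iff$ $j_5$ is an equality.
  In that case, $j_1$ is an equality.
\item\label{A:lex}
  $L$ is lex $\iff$ $j_4 \circ j_3 \circ j_2$ is an equality $\iff$ all
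  $L$-equivalences are $L$-connected $\iff$ all $L$-local maps are $L$-\'etale.
  In that case, $L$ is a modality.
\item\label{A:cotop}
  $L = L'$ $\iff$ $L$ is lex with surjective units $\iff$ all of the inclusions
  are equalities.
\end{enumerate}
\end{mainthm}

The reflective subuniverses in~\ref{A:cotop} are the \define{cotopological}
modalities; see~\cite{Ver} for the corresponding result in $\infty$-toposes.
We call $L$ \define{simple} if $j_1$ is an equality.
Theorem~\ref{thm:simple} shows that this agrees with the usage of~\cite{CHK}.

Question~1 of~\cite{CR} asks whether every simple $L$ is a modality.
This is proved there when the units are surjective~\cite[Proposition~4.4]{CR}.
Question~2 asks whether some class in the column of $L$ is always contained in
the $L'$-\'etale maps.

\subsection{Main result}

Parts~\ref{B:simple} and~\ref{B:lem} of the following theorem answer the first
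question, and part~\ref{B:incl} answers the second.

\begin{mainthm}\label{thm:main}
Let $L$ denote a reflective subuniverse.
\begin{enumerate}[label={\upshape(\arabic*)},itemsep=3pt]
\item\label{B:simple} The following are equivalent:
  \begin{enumerate}
  \item $L$ is simple.
  \item All disks are $L$-connected.
  \item $LF_y$ is a proposition for every type $X$ and every $y : LX$.
  \item The subtypes of $L$-local types are the local types of a modality.
  \end{enumerate}
\item\label{B:lem}
  $L$ is a modality if and only if it is simple and every sum of $L$-local
  propositions over an $L$-local type is $L$-local.
  The statement that every simple reflective subuniverse is a modality is
  equivalent to the law of excluded middle.
\item\label{B:stable} The following are equivalent:
  \begin{enumerate}
  \item $L' = L''$.
  \item $j_{7+7n}$ is an equality for all $n \geq 1$.
  \item $j_{7+7n}$ is an equality for some $n \geq 0$.
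  \item $L^{(n)}$ is lex for some $n \geq 1$.
  \item $L^{(n)} = L^{(n+1)}$ for some $n \geq 0$.
  \end{enumerate}
\item\label{B:impl}
  For each solid arrow other than the $j_{2+7n}$ and $j_{3+7n}$, the condition
  that it be an equality is equivalent to one of
  \[
    \cS : L \text{ is simple}, \quad
    \cM_n : L^{(n)} \text{ is a modality}, \quad
    \cD : j_7 \text{ is an equality}, \quad
    \cC : L' = L''.
  \]
  These satisfy
  \begin{equation}\label{eq:rules}\tag{$*$}
    \cM_0 \Rightarrow \cS, \qquad
    \cM_n \Rightarrow \cM_{n+1}, \qquad
    \cD \Rightarrow \cC \Rightarrow \cM_1, \qquad
    \cS \wedge \cC \Rightarrow \cM_0 .
  \end{equation}
  Any implication from a set of these conditions to another of them either
  follows from~\eqref{eq:rules} or fails for an accessible $L$ in some
  $\infty$-topos.
  Moreover, $L = L'$ if and only if $j_1$ and $j_7$ are equalities.
\item\label{B:incl}
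  There is an accessible $L$ such that, for every subset $I$ of $\N$, some map
  is $L^{(n)}$-\'etale exactly when $n \notin I$.
  One class in the infinite diagram above is contained in another for all
  presented $L$ if and only if a path of solid arrows leads from the first to
  the second.
\end{enumerate}
\end{mainthm}

Section~$n$ contains the proof of part~($n$), together with some refinements.
Excluded middle holds in the simplicial model~\cite{KL} and fails in other
$\infty$-toposes, so Question~1 of~\cite{CR} is independent of homotopy type
theory.

Part~\ref{B:stable} has a consequence that does not mention localizations:
if $\susp^n f$ is an equivalence for some $n$, then so is $\susp f$
(Corollary~\ref{cor:susp}).
For maps $A \to \unit$, this was shown by Buchholtz, de~Jong and
Rijke~\cite{BJR} using an extra axiom, the plus principle.

Part~\ref{B:impl} does not cover the arrows $j_2$ and $j_3$.
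Remark~\ref{rmk:j23} shows that one cannot prove that $L$ is lex whenever
$j_3 \circ j_2$ is an equality, but we do not know the answer to the following.

\begin{question}
Assuming excluded middle, is $L$ lex whenever $j_3 \circ j_2$ is an equality?
\end{question}

\begin{introeg}
The two basic counterexamples are easy to describe.
For any proposition $R$, the reflective subuniverse
$X \mapsto \|X\| \times X^R$ is simple, and it is a modality if and only if $R$
is decidable.
For the localization $L$ at the degree $2$ map of the circle, the Bockstein map
$K(\Z[\tfrac12]/\Z,1) \to K(\Z,2)$ is $L$-\'etale but not $L'$-\'etale.
\end{introeg}

\setcounter{secnumdepth}{2}

\section{Characterizing simple reflective subuniverses}\label{se:simple}

This section proves Theorem~\ref{thm:main}\ref{B:simple}, with two more
conditions.
For ordinary categories, the relationship between conditions like~\ref{s:j1},
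\ref{s:pb} and~\ref{s:fact} goes back to~\cite{CHK}.
In pointed categories, the analogue of~\ref{s:disk} is known as
normality~\cite{CHK,RT}.

\begin{thm}\label{thm:simple}
For a reflective subuniverse $L$, the following are equivalent:
\begin{enumerate}
\item\label{s:j1} $L$ is simple.
\item\label{s:pb} Every base change of an $L$-\'etale map is $L$-\'etale.
\item\label{s:disk} All disks are $L$-connected.
\item\label{s:prop} $LF_y$ is a proposition for every type $X$ and every $y : LX$.
\item\label{s:sub} The subtypes of $L$-local types are the local types of a
  modality $K$.
\item\label{s:fact} Every map is an $L$-equivalence followed by an $L$-\'etale map.
\end{enumerate}
\end{thm}

Units need not be surjective, so we have to control the fibres $F_y$ that are
not known to be inhabited.
This is the purpose of the next lemma.

\begin{lem}\label{lem:suspfib}
If~\ref{s:sub} holds, then for every type $X$ and every $y : LX$, all identity
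types of $L$-local types are $F_y$-null.
\end{lem}

\begin{proof}
Since $L \subseteq K$, the units $\kappa$ of $K$ are $L$-equivalences and are
$L$-connected.
Let $W = \sum_{y : LX} \susp F_y$, and let $s : LX \to W$ be the section given
by the north poles.
A map $W \to Z$ consists of two maps $LX \to Z$ and a homotopy between their
restrictions to $X$.
Hence $s$ is an $L$-equivalence.

Put $t = \kappa \circ s : LX \to KW$, and let $g : KW \to LX$ extend $\pr_1$.
Then $t$ is an $L$-equivalence and $gt = \id$.
Since we are proving a proposition, we may choose an embedding $m : KW \to Z$
with $Z$ being $L$-local.
The maps $mtg$ and $m$ agree after precomposition with $t$, so they are equal,
and therefore $tg = \id$.
Thus $g$ is an equivalence, and $\pr_1 = g\kappa$ is $L$-connected.
Its fibres are the types $\susp F_y$, so the claim follows from~\ref{F:null}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
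We show that \ref{s:j1} $\Rightarrow$ \ref{s:pb} $\Rightarrow$ \ref{s:disk},
that \ref{s:disk} is equivalent to each of \ref{s:prop} and \ref{s:sub}, and
that \ref{s:disk} $\Rightarrow$ \ref{s:fact} $\Rightarrow$ \ref{s:j1}.

\ref{s:j1} $\Rightarrow$ \ref{s:pb}:
Any class of the form $\mathcal{M}^\bot$ is closed under base change.

\ref{s:pb} $\Rightarrow$ \ref{s:disk}:
Let $y = \eta(x)$.
The map $y : \unit \to LX$ is $L$-\'etale, as it is a map between local types.
So its base change $\iota : F_y \to X$ is $L$-\'etale.
The composite $\eta \circ \iota$ has a tautological homotopy to the constant map
at $y$.
Since extensions along a unit are unique, the naturality square of $\iota$ is
the square given by the constant map $LF_y \to LX$ and this homotopy.
Its gap map is
\[
  (\eta, \id) : F_y \longrightarrow LF_y \times F_y .
\]
This is an equivalence, so its retraction $\pr_2$ is one too.
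Since $F_y$ has a point, $LF_y$ is contractible.

\ref{s:disk} $\Leftrightarrow$ \ref{s:prop}:
A fibre $F_y$ with a point is a disk.
So~\ref{s:disk} gives a map $F_y \to \prod_{u,v : LF_y} (u = v)$.
Its codomain is local, so it extends to $LF_y$, which shows that $LF_y$ is a
proposition.
The converse holds because disks are inhabited.

\ref{s:disk} $\Rightarrow$ \ref{s:sub}:
Let $KX$ be the image of $\eta_X$.
The fibres of the surjection $\kappa : X \to KX$ are $L$-connected and merely
inhabited.
If $D$ is such a type, then every subtype $Z$ of an $L$-local type $Z_0$ is
$D$-null.
Indeed, $Z_0$ is $D$-null, and the constant map $D \to Z_0$ at $z$ lands in $Z$
exactly when $z$ lies in $Z$.
Taking the product over all fibres of $\kappa$, we see that $Z^{KX} \to Z^X$ is
an equivalence.
So the subtypes of $L$-local types form a reflective subuniverse $K$ with units
$\kappa$.
We have also shown that these units are $K$-connected, so $K$ is a modality.

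\ref{s:sub} $\Rightarrow$ \ref{s:disk}:
First let $m : Y \to Z$ be an embedding in an $L$-local type, and let
$\bar m : LY \to Z$ be its extension.
Let $D$ be the disk of $Y$ at a point $u$.
Since $m = \bar m \circ \eta$, the type $D$ is a fibre of the induced map
\[
  \fib_m(m(u)) \longrightarrow \fib_{\bar m}(m(u)).
\]
The domain is contractible and the codomain is $L$-local, so $D$ is an identity
type of an $L$-local type.
By Lemma~\ref{lem:suspfib}, $D$ is $D$-null.
Hence its identity map is constant, and $D$ is contractible.
This shows that $\eta_Y$ is an embedding.

For general $X$, the unit $\eta_X$ is equivalent to the composite
$X \to KX \to LKX$, whose second map is an embedding.
So the disks of $X$ are fibres of $\kappa$, and these are $L$-connected.

\ref{s:disk} $\Rightarrow$ \ref{s:fact}:
Let $p : E \to B$.
For $e : LE$, let $G_e$ be the fibre of $\eta_B$ over $Lp(e)$, so that
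\[
  P = B \times_{LB} LE \simeq \sum_{e : LE} G_e .
\]
The gap map $\gamma : E \to P$ is the total map of a family of maps
$\gamma_e : F_e \to G_e$.
Put $s = L\gamma$, and let $r : LP \to LE$ extend the projection $P \to LE$.
Then $rs = \id$.

To show that $sr = \id$, it suffices to give an identification
$s(e) = \eta_P(e,g)$ for all $e : LE$ and $g : G_e$.
We know that~\ref{s:sub} holds, so this identity type is $F_e$-null by
Lemma~\ref{lem:suspfib}.
We may therefore assume given $u : F_e$, and naturality gives
$s(e) = \eta_P(e, \gamma_e(u))$.
Since $G_e$ has the point $g$, it is a disk, and so it is $L$-connected.
Thus $\eta_P(e,-) : G_e \to LP$ is constant, and
$\eta_P(e,\gamma_e(u)) = \eta_P(e,g)$, as required.

It follows that $\gamma$ is an $L$-equivalence and that $P \to LE$ is an
$L$-localization.
The pullback square defining $P$ is then the naturality square of $P \to B$, so
this map is $L$-\'etale.

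\ref{s:fact} $\Rightarrow$ \ref{s:j1}:
Let $p$ be right orthogonal to the $L$-equivalences, and write
$p = q \circ \gamma$ as in~\ref{s:fact}.
By the inclusion $j_1$, the map $q$ is also right orthogonal to the
$L$-equivalences, and by cancellation so is $\gamma$.
Thus $\gamma$ is orthogonal to itself, so it is an equivalence, and $p$ is
$L$-\'etale.
\end{proof}

If the units are surjective, then every $F_y$ is merely a disk.
So we recover the result of~\cite{CR} that a simple reflective subuniverse with
surjective units is a modality.

\section{Characterizing modalities among simple reflective subuniverses}
\label{se:lem}

We turn to Theorem~\ref{thm:main}\ref{B:lem}, starting with its first sentence.

\begin{prop}\label{prop:modality}
A reflective subuniverse $L$ is a modality if and only if it is simple and
$\sum_{y:Y} P(y)$ is $L$-local whenever $Y$ is $L$-local and each $P(y)$ is an
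$L$-local proposition.
\end{prop}

\begin{proof}
A modality has both properties, by Theorem~\ref{thm:CR}\ref{A:mod} and by
definition.
Conversely, if both hold, then $\sum_{y : LX} LF_y$ is local, by
Theorem~\ref{thm:simple}\ref{s:prop}.
The unit $\eta_X$ lifts to this type, so its projection to $LX$ has a section.
Hence each proposition $LF_y$ is inhabited, and $\eta_X$ is $L$-connected.
\end{proof}

Our examples of simple reflective subuniverses come from the next lemma.

\begin{lem}\label{lem:between}
Let $\modal$ be a lex modality, and let $L$ be a reflective subuniverse with
$\modal \subseteq L \subseteq \modal'$.
Then $L$ is simple.
If all propositions are $L$-local, then $L^{(n)}$ is a modality if and only if
$L^{(n)} = \modal^{(n+1)}$.
\end{lem}

\begin{proof}
By~\ref{F:lex} and induction on $n$, a type $X$ is $\modal^{(n+1)}$-local if and
only if the unit $X \to \modal X$ is $(n-1)$-truncated.
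In particular, a $\modal'$-local type $X$ embeds in the $L$-local type
$\modal X$.
Conversely, a subtype of an $L$-local type is $\modal'$-local.
Since $\modal'$ is a modality, $L$ is simple by
Theorem~\ref{thm:simple}\ref{s:sub}.

If all propositions are $L$-local, then all $(n-1)$-types are $L^{(n)}$-local.
So for a $\modal^{(n+1)}$-local type $X$, the map $X \to \modal X$ has
$L^{(n)}$-local fibres and codomain.
If $L^{(n)}$ is a modality, it follows that $X$ is $L^{(n)}$-local, and hence
that $L^{(n)} = \modal^{(n+1)}$.
The converse holds because $\modal^{(n+1)}$ is a modality.
\end{proof}

\begin{defn}
Let $R$ be a proposition, $T$ a pointed type and $a : R \to T$ a map.
We write $L_a$ for the localization at $\susp R \to \unit$ and at the map from
$T$ to the cofibre of $a$.
\end{defn}

Thus $X$ is $L_a$-local if and only if $X \to X^R$ is an embedding and
$h \circ a$ is merely constant for every $h : T \to X$.
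Let $\sigma_n : T \to \Omega^n \susp^n T$ be the unit of the adjunction between
suspensions and loop spaces.

\begin{prop}\label{prop:La}
The reflective subuniverse $L_a$ is simple.
For $n \geq 0$, the reflective subuniverse $L_a^{(n)}$ is a modality if and only
if $\sigma_n \circ a$ is merely constant.
\end{prop}

\begin{proof}
Let $\modal X = X^R$ be nullification at $R$.
Then $\modal \subseteq L_a \subseteq \modal'$.
Propositions are $L_a$-local, because a proposition that receives a map from $T$
is contractible.
So Lemma~\ref{lem:between} applies, and it remains to decide when all
$\modal^{(n+1)}$-local types are $L_a^{(n)}$-local.

Suppose that $\sigma_n \circ a$ is merely constant.
Let $Z$ be $\modal^{(n+1)}$-local, and let $X$ be an $n$-fold iterated identity
type of $Z$, so that $X$ is $\modal'$-local.
Given $h : T \to X$, we point $X$ by the image of the base point.
By path induction, $X$ is equivalent as a pointed type to $\Omega^n(Z,z)$ for
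some $z$.
So $h$ factors through $\sigma_n$, and $h \circ a$ is merely constant.
Thus $X$ is $L_a$-local, and $Z$ is $L_a^{(n)}$-local.

Conversely, suppose that $Z = \modal^{(n+1)} \susp^n T$ is $L_a^{(n)}$-local.
By~\ref{F:sep}, the induced map $q : \Omega^n \susp^n T \to \Omega^n Z$ is a
$\modal'$-localization, and so it is surjective.
Since $\Omega^n Z$ is $L_a$-local, there merely exists $w$ such that
$q \circ \sigma_n \circ a$ is constant at $q(w)$.
Given $r : R$, all types are $\modal'$-local and $q$ is an equivalence, so
$\sigma_n(a(r)) = w$.
\end{proof}

\begin{thm}\label{thm:lem}
The following are equivalent:
\begin{enumerate}
\item\label{l:lem} Every proposition in $\UU$ is decidable.
\item\label{l:mod} Every simple reflective subuniverse is a modality.
\item\label{l:some} For every accessible simple $L$, there merely exists $n$
  such that $L^{(n)}$ is a modality.
\end{enumerate}
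\end{thm}

\begin{proof}
\ref{l:lem} $\Rightarrow$ \ref{l:mod}:
We check the closure property in Proposition~\ref{prop:modality}.
Let $E = \sum_{y:Y} P(y)$.
If $E$ is merely inhabited, then it is merely a retract of $Y$, since $P$ is
decidable.
If $E$ is empty and $Y$ is merely inhabited, then $E$ is merely equivalent to
some $P(y)$.
If both are empty, then $E \simeq Y$.
In each case, $E$ is local.

\ref{l:mod} $\Rightarrow$ \ref{l:some}: Take $n = 0$.

\ref{l:some} $\Rightarrow$ \ref{l:lem}:
Given a proposition $R$, let $T = \unit + R$, pointed by the first summand, and
let $a$ be the inclusion of the second summand.
By Proposition~\ref{prop:La}, some $\sigma_n \circ a$ is merely constant.
Now $T$ is the subgroup of $\Z/2$ that contains the generator exactly when $R$
holds.
So $T \simeq \Omega^n K(T,n)$, and hence $\sigma_n$ has a retraction.
It follows that $a$ is merely constant.
If its value lies in the second summand, then $R$ holds.
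If it lies in the first, then $\neg R$ holds.
\end{proof}

\begin{rmk}
With propositional resizing, one reflective subuniverse tests all propositions
at once.
Let $R$ range over the propositions with $\neg\neg R$.
Let $\modal$ be nullification at all of them, and let $L$ be localization at all
of the maps $\unit + R \to \unit + \unit$.
A type $X$ is $L$-local if and only if $\|X\|$ implies that $X$ is
$\modal$-local, so Lemma~\ref{lem:between} applies and $L$ is simple.
Each $\unit + R$ has decidable equality, and so is $\modal'$-local.
If $L$ is a modality, then $\unit + R$ is therefore $L$-local, and hence
$R$-null.
As above, $R$ is then decidable, so it holds.
Taking $R = P + \neg P$ gives excluded middle.
Thus this $L$ is a counterexample in every $\infty$-topos in which excluded
middle fails.
\end{rmk}

\begin{rmk}\label{rmk:j23}
The reflective subuniverse $L = L_a$ in the proof of Theorem~\ref{thm:lem} is
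also presented by the single map $f : \unit + R \to \unit + \unit$, and
$LX \simeq \|X\| \times X^R$.
A map $p : E \to B$ lies in $\{f\}^\bot$ exactly when $\|E\|$ implies that the
fibres of $p$ are $R$-null.
Such a map is $L$-\'etale.
Indeed, to show that its gap map is an equivalence, we may assume that the
codomain has a point, and hence that $\|E\|$ holds.
Then $L$ agrees on $E$ and $B$ with the lex modality $(-)^R$, and
Theorem~\ref{thm:CR}\ref{A:lex} applies.
So $j_1$ and $j_2$ are equalities.

If $\unit + \unit$ is $R$-null, then $f$ is a unit, and $j_3$ is an equality as
well.
This happens in sheaves on the Sierpi\'nski space when $R$ is the open point,
which is not decidable.
So $j_3 \circ j_2 \circ j_1$ can be an equality when $L$ is not even a modality.
Under excluded middle, on the other hand, it is an equality if and only if $L$
is lex, by Theorems~\ref{thm:lem} and~\ref{thm:CR}.
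\end{rmk}

\section{Characterizing when \texorpdfstring{$L'$}{L'} is cotopological}
\label{se:stable}

The main step towards Theorem~\ref{thm:main}\ref{B:stable} is the following
proposition, which we prove after three lemmas.

\begin{prop}\label{prop:descend}
If $L'' = L'''$, then $L' = L''$.
\end{prop}

\begin{lem}\label{lem:sets}
If $L'' = L'''$, then the units of $L$ are surjective, subtypes of $L$-local
types are $L$-local, and all sets are $L$-local.
\end{lem}

\begin{proof}
Every $n$-type is $L^{(n+2)}$-local, so the hypothesis implies that all
truncated types are $L''$-local.
Hence every abelian group $M \simeq \Omega^2 K(M,2)$ is $L$-local.

We recall that every set embeds in its free abelian group, even if it does not
have decidable equality (compare~\cite{MRR}).
Indeed, if $s$ and $t$ have the same image in the group completion of the free
commutative monoid, then there merely is a list $x_1, \dots, x_k$ and a
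permutation carrying $s, x_1, \dots, x_k$ to $t, x_1, \dots, x_k$.
Following the cycle through the first position gives $s = t$.
So every set embeds in an $L$-local set.
Consequently, two maps from $LX$ to a set are equal if they agree on $X$.

Apply this to the two maps $LX \to \| \sum_{y:LX} \susp F_y \|_0$ given by the
poles.
Their codomain has a map to $\Prop$ that sends the north pole over $y$ to
$\unit$ and the south pole over $y$ to $\|F_y\|$.
So $\|F_y\|$ holds for all $y$, and $\eta_X$ is surjective.

If $Y$ is a subtype of a local type $Z$, then the extension $LY \to Z$ lands in
$Y$, by surjectivity.
This gives a retraction of $\eta_Y$, so $Y$ is local.
In particular, all sets are local.
\end{proof}

For $z : Z$, let $Z\langle z \rangle = \sum_{w:Z} (|w|_1 = |z|_1)$ be the simply
connected cover of $Z$ at $z$, pointed by $(z,\refl)$.

\begin{lem}\label{lem:pointed}
Let $W$ be pointed and simply connected, and let $Z$ be pointed and $L''$-local.
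Then the type $W \to_* Z$ of pointed maps is $L$-local.
\end{lem}

\begin{proof}
Let $A \to B$ be an $L$-equivalence.
Since $\Omega^2 Z$ is $L$-local, the pointed map $Z^B \to Z^A$ induces an
equivalence on double loop spaces.
A pointed map between connected types is an equivalence if it induces one on
loop spaces.
Using this twice, we see that $Z^B \to Z^A$ induces an equivalence of simply
connected covers.
Pointed maps out of $W$ lift uniquely to these covers, so
$(W \to_* Z^B) \to (W \to_* Z^A)$ is an equivalence.
Exchanging the arguments, $(W \to_* Z)^B \to (W \to_* Z)^A$ is an equivalence.
Taking $A \to B$ to be the unit of $W \to_* Z$ shows that this unit has a
retraction.
\end{proof}

The next proof extends a type family along $\eta'$, a technique
from~\cite[Section~2.2]{CORS}.
Here we apply it to a family of pointed types.

\begin{lem}\label{lem:factor}
Suppose that $L'' = L'''$.
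Let $Z$ be $L''$-local, let $z_0 : Z$, and let $\iota : F \to Z$ be the fibre of
$\eta' : Z \to L'Z$ over $\eta'(z_0)$.
Then $\iota$ factors through an identity type of an $L''$-local type.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sets}, $\|Z\|_1$ is $L'$-local.
So $|-|_1$ factors through $\eta'$, and each $Z\langle z \rangle$ is $L''$-local.

Let $\mathcal{V}$ be the type of pointed, simply connected, $L''$-local types.
Its identity types are equivalent to types of pointed equivalences, which are
$L$-local by Lemmas~\ref{lem:pointed} and~\ref{lem:sets}.
The image of $Z\langle - \rangle : Z \to \mathcal{V}$ is therefore equivalent to
a type in $\UU$, by the join construction~\cite{Rij}, and that type is
$L'$-local.
So $Z\langle - \rangle$ also factors through $\eta'$.

It follows that both maps are constant on $F$.
That is, for each $x : F$ we have a pointed equivalence
$Z\langle z_0 \rangle \simeq Z\langle \iota(x) \rangle$ and an identification
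$|\iota(x)|_1 = |z_0|_1$.
The latter gives an unpointed equivalence
$Z\langle \iota(x) \rangle \simeq Z\langle z_0 \rangle$ over $Z$.
The composite $e_x$ of these two equivalences sends the base point to a point
lying over $\iota(x)$.
So $\iota$ factors as
\[
  F \xrightarrow{\ x \,\mapsto\, e_x\ }
  \big( Z\langle z_0 \rangle \simeq Z\langle z_0 \rangle \big)
  \xrightarrow{\ e \,\mapsto\, \pr_1 e(z_0,\refl)\ } Z .
\]
The middle type is the loop space of the connected component of
$Z\langle z_0 \rangle$ in $\UU$.
This component is small, again by~\cite{Rij}.
Its identity types are types of equivalences between $L''$-local types, so it is
$L'''$-local.
By hypothesis, it is $L''$-local.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descend}]
We first show that every $L'$-connected type $W$ is $L''$-connected.
Let $Z = L''W$.
Then $L'Z \simeq L'W$ is contractible, and $Z$ is merely inhabited because
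$\eta'$ is surjective.
So we may apply Lemma~\ref{lem:factor}, in which $\iota$ is now an equivalence.
It shows that $Z$ is a retract of an $L'$-local type.
Thus $Z \simeq L'Z$ is contractible.

Now let $Z$ be any $L''$-local type, and let $\iota : F \to Z$ be as in
Lemma~\ref{lem:factor}.
By~\ref{F:sep}, $F$ is $L$-connected, and so $\susp F$ is $L'$-connected
by~\ref{F:null}.
By the previous paragraph, $\susp F$ is $L''$-connected.
Using~\ref{F:null} again, the identity types of $L''$-local types are $F$-null.
So Lemma~\ref{lem:factor} shows that $\iota$ is constant, say at $z_1$.

This makes $F$ a retract of $\fib_\iota(z_1) \simeq (\eta'(z_1) = \eta'(z_0))$,
which is $L$-local.
Being both $L$-local and $L$-connected, $F$ is contractible.
Since $z_0$ was arbitrary and $\eta'$ is surjective, $\eta' : Z \to L'Z$ is an
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{B:stable}]
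(i) $\Rightarrow$ (ii) is Theorem~\ref{thm:CR}\ref{A:cotop} for $L'$, and
(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (iv):
If $j_{7+7n}$ is an equality, then the $L^{(n+1)}$-equivalences are the
$L^{(n)}$-connected maps, so they are closed under base change.
Their fibres are therefore $L^{(n+1)}$-connected, and $L^{(n+1)}$ is lex by
Theorem~\ref{thm:CR}\ref{A:lex}.

(iv) $\Rightarrow$ (v):
For $n \geq 1$, the units of $L^{(n)}$ are surjective, so
Theorem~\ref{thm:CR}\ref{A:cotop} applies.

(v) $\Rightarrow$ (i):
This is clear for $n \leq 1$.
For $n \geq 2$, Proposition~\ref{prop:descend} applied to $L^{(n-2)}$ gives
$L^{(n-1)} = L^{(n)}$, and we conclude by induction.
\end{proof}

\begin{cor}\label{cor:susp}
If $\susp^n f$ is an equivalence for some $n \geq 1$, then $\susp f$ is an
equivalence.
In particular, if $\susp^n A$ is contractible, then so is $\susp A$.
\end{cor}

\begin{proof}
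Let $L$ be localization at $f$.
All types are $L^{(n)}$-local, so $L^{(n)} = L^{(n+1)}$.
Hence $L' = L'' = \dots = L^{(n)}$.
So all types are $\susp f$-local, and $\susp f$ is an equivalence.
\end{proof}

\section{There are no other implications}\label{se:impl}

We prove Theorem~\ref{thm:main}\ref{B:impl} after giving two examples.
The first shows that $j_7$ can be an equality when $L \neq L'$.
It adapts a classical complex~\cite[Example~4.35]{Hat} to type theory.

\begin{eg}\label{eg:j7}
For $t : \Omega(X,x)$ and $\alpha : \Omega^2(X,x)$, write $t_*\alpha$ for the
transport of $\alpha$ along $t$.
Let $Y$ be the cofibre of the pointed map $S^2 \to S^1 \vee S^2$ given by
$t_*\alpha \cdot \alpha^{-2}$, where $t$ and $\alpha$ are the two generators.
Let $L$ be localization at $S^1 \to Y$.
By the universal property of $Y$, a type $X$ is $L$-local if and only if
\[
  \sum_{\alpha : \Omega^2(X,x)} (t_*\alpha = \alpha \cdot \alpha)
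\]
is contractible for all $x : X$ and $t : \Omega(X,x)$.

This type is contractible when $X$ is a $1$-type.
It is also contractible when $t = \refl$, by cancellation.
Since contractibility is a proposition, all simply connected types are therefore
local.
Now let $X$ be $L$-connected.
Since $\|X\|_1$ is local, $X$ is simply connected.
So $X$ is local, and hence contractible.
It follows that the $L$-connected maps are the equivalences, and by~\ref{F:sep}
the same is true of the $L'$-equivalences.
Thus $j_7$ is an equality and all types are $L'$-local.

However, not all types are $L$-local.
Let $X$ be the total space of the family of pointed types over $S^1$ with fibre
$K(\Z/3,2)$ and monodromy $-1$, and let $t$ be the loop traced by the base
points.
Then $\Omega^2 X \simeq \Z/3$, and all three of its elements satisfy
$t_*\alpha = \alpha^{-1} = \alpha \cdot \alpha$.
So $L \neq L'$.
\end{eg}

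By Theorem~\ref{thm:lem}, the second example cannot exist under excluded middle,
so we construct it in a topos of sheaves.

\begin{eg}\label{eg:sheaves}
Let $m \geq 1$.
We give a simple $L$ such that $L^{(n)}$ is a modality exactly when $n \geq m$.

We need a class $\alpha \in \pi_d(S^k)$ in classical homotopy theory, with
$k \geq 2$, such that $\susp^{m-1}\alpha \neq 0$ and $\susp^m \alpha = 0$.
The Whitehead square $[\iota_q,\iota_q] \in \pi_{2q-1}(S^q)$ suspends to zero,
and it is non-zero for $q > 7$ by Adams~\cite{Ada}.
James~\cite{Jam} showed that it is an $r$-fold suspension if $S^q$ has $r$
linearly independent vector fields.
When $q+1$ is a sufficiently large power of $2$, the Hurwitz--Radon construction
gives $m-1$ such fields, and $k = q-m+1$ is at least $2$.
We take $\alpha$ to be an $(m-1)$-fold desuspension of $[\iota_q,\iota_q]$.

Consider the $\infty$-topos of sheaves on $\RR^{d+1}$.
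For a space $Y$, the sections of the constant sheaf on $Y$ over an open set $U$
form the space of maps $U \to Y$~\cite[Section~7.1]{Lur}.
Let $R$ be the proposition given by the open set $\RR^{d+1} \setminus \{0\}$, and
let $T$ be the constant sheaf on $S^k$.
Let $a : R \to T$ be radial projection followed by $\alpha$, and let $L = L_a$.

The constant sheaf functor preserves suspensions and loop spaces.
So $\sigma_n \circ a$ is the section over $R$ determined by the adjoint
$S^d \to \Omega^n \susp^n S^k$ of $\susp^n \alpha$.
The statement that it is merely constant is valid exactly when this section
extends locally to all of $\RR^{d+1}$, that is, when it is null-homotopic on a
small punctured ball.
Since $\Omega^n \susp^n S^k$ is simply connected, this happens exactly when
$\susp^n \alpha = 0$.
The claim now follows from Proposition~\ref{prop:La}.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{B:impl}]
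By Theorem~\ref{thm:CR}, each of $j_{4+7n}$ and $j_{5+7n}$ is an equality if and
only if $\cM_n$ holds, and the same is true of $j_{1+7n}$ when $n \geq 1$.
By part~\ref{B:stable}, for $n \geq 1$ the arrow $j_{7+7n}$ is an equality if and
only if $\cC$ holds.
The arrows $j_1$ and $j_7$ give $\cS$ and $\cD$.

The implications $\cM_0 \Rightarrow \cS$, $\cM_n \Rightarrow \cM_{n+1}$ and
$\cC \Rightarrow \cM_1$ are contained in Theorem~\ref{thm:CR} and~\ref{F:sep},
while $\cD \Rightarrow \cC$ is contained in part~\ref{B:stable}.
If $\cC$ holds, then the units of $L$ are surjective by Lemma~\ref{lem:sets}.
So $\cS \wedge \cC \Rightarrow \cM_0$, by the observation at the end of
Section~\ref{se:simple}.

Suppose that $\cS$ and $\cD$ hold.
Then $L$ is a modality, so its units are $L$-connected, and by $\cD$ they are
$L'$-equivalences.
If $X$ is $L'$-local, then $\eta_X$ is an $L'$-equivalence between $L'$-local
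types, and so it is an equivalence.
Thus $L = L'$.
The converse is part of Theorem~\ref{thm:CR}\ref{A:cotop}.
In particular, Example~\ref{eg:j7} satisfies $\cD$, $\cC$ and $\cM_n$ for
$n \geq 1$, but neither $\cS$ nor $\cM_0$.

Finally, let $H$ be a set of conditions that is closed under~\eqref{eq:rules},
and let $\mathsf{P}$ be a condition not in $H$.
We give an accessible $L$ that satisfies all of $H$ but not $\mathsf{P}$.
\begin{itemize}
\item If $\mathsf{P}$ is $\cS$ or $\cM_0$, and $\cS \notin H$, then
  $\cM_0 \notin H$, and we use Example~\ref{eg:j7}.
\item Suppose that $\mathsf{P}$ is $\cM_n$, and that either $n \geq 1$ or
  $\cS \in H$.
  Then $H$ contains none of $\cC, \cD, \cM_0, \dots, \cM_n$, and we use
  Example~\ref{eg:sheaves} with $m = n+1$.
\item If $\mathsf{P}$ is $\cC$, then $\cD \notin H$, and we use $0$-truncation.
\item If $\mathsf{P}$ is $\cD$, we use nullification at a non-contractible type
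  $A$ with contractible suspension, as in~\cite[Section~6]{CR}.
  Such types are constructed in~\cite{BJR}.
  Then $L$ is a modality and all types are $L'$-local, so every condition other
  than $\cD$ holds.
  But $A \to \unit$ is $L$-connected and is not an $L'$-equivalence.\qedhere
\end{itemize}
\end{proof}

\section{There are no other inclusions}\label{se:incl}

It remains to prove Theorem~\ref{thm:main}\ref{B:incl}.
We will use the following consequence of~\ref{F:null}: if the local types of a
reflective subuniverse $K$ are closed under sums indexed by a type $I$, then
\begin{equation}\label{eq:sum}\tag{$**$}
  \sum_{i:I} X_i \longrightarrow \sum_{i:I} KX_i
  \quad \text{is a $K$-localization.}
\end{equation}

Let $L$ be localization at the degree $2$ map of $S^1$.
A type $X$ is $L^{(n)}$-local if and only if squaring is an equivalence on
$\Omega^{n+1}(X,x)$ for all $x$.
So $n$-types are $L^{(n)}$-local, and the $L^{(n)}$-local types are closed under
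sums indexed by sets.

For an abelian group $A$ and $0 \leq n < m$, the map
$K(A,m) \to K(A[\tfrac12],m)$ is an $L^{(n)}$-localization.
For $n = 0$, this is proved in~\cite[Section~4]{CORS}.
The general case follows by induction, since~\ref{F:sep} shows that
$L^{(n)}K(A,m)$ is connected and that looping its unit gives an
$L^{(n-1)}$-localization of $K(A,m-1)$.

For $m \geq 0$, consider the pullback square
\[
\begin{tikzcd}
  E_m \arrow[r] \arrow[d,"p_m"'] & \unit \arrow[d] \\
  K(\Z,m+1) \arrow[r,"u_m"'] & K(\Z[\tfrac12],m+1).
\end{tikzcd}
\]
The long exact sequence gives $E_m \simeq K(\Z[\tfrac12]/\Z, m)$.
Fibrations like $u_m$ are used in~\cite[Example~4.8]{CORS}
and~\cite[Example~7.1]{CR} to show that the $L^{(n)}$ are not modalities.

\begin{prop}\label{prop:pm}
The map $p_m$ is not $L^{(m)}$-\'etale, but it belongs to every other class in
the infinite diagram.
\end{prop}

\begin{proof}
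The map $p_m$ is a base change of a map between $L$-local types, so it is right
orthogonal to the $L$-equivalences.
By the solid inclusions, it lies in every class except possibly the classes of
$L^{(n)}$-\'etale maps.
For these, there are three cases.

If $n < m$, then both horizontal maps in the square are $L^{(n)}$-localizations,
because inverting $2$ kills $\Z[\tfrac12]/\Z$.
So the square is the naturality square of $p_m$, and $p_m$ is $L^{(n)}$-\'etale.

If $n > m$, then $p_m$ is a map between $n$-types.
These are $L^{(n)}$-local, so $p_m$ is $L^{(n)}$-\'etale.

If $n = m$, then $u_m$ is an $L^{(m)}$-localization, while the $m$-type $E_m$ is
already local.
The top map of the naturality square is thus an equivalence, but the fibre of
the bottom map over the base point is $E_m$, which is not contractible.
So the naturality square is not a pullback.
\end{proof}

In particular, $p_1$ belongs to every class in the column of $L$ and is not
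$L'$-\'etale.
So the answer to Question~2 of~\cite{CR} is negative.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{B:incl}]
Given a subset $I$ of $\N$, let $p$ be the sum of the maps $p_m$ for $m \in I$.
By~\eqref{eq:sum}, the $L^{(n)}$-naturality square of $p$ is the sum of those of
the $p_m$.
It is a pullback if and only if each summand is.
By Proposition~\ref{prop:pm}, this happens if and only if $n \notin I$.

For the second claim, note that the classes other than the classes of \'etale
maps form a single chain of solid arrows.
Let $\mathcal{A}$ and $\mathcal{B}$ be distinct classes with no path of solid
arrows from $\mathcal{A}$ to $\mathcal{B}$.
If $\mathcal{B}$ is the class of $L^{(m)}$-\'etale maps, then $p_m$ lies in
$\mathcal{A}$ but not in $\mathcal{B}$.
If both classes are in the chain, then $\mathcal{B}$ comes before $\mathcal{A}$,
and $\mathcal{A} \subseteq \mathcal{B}$ would make the arrows between them
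equalities.
This can fail, by Theorem~\ref{thm:CR}\ref{A:incl}.
In the remaining case, $\mathcal{A}$ is the class of $L^{(n)}$-\'etale maps for
some $n \geq 1$, and $\mathcal{B}$ is contained in the domain of $j_{7n}$.
Take $L$ to be $0$-truncation.
Then $\mathcal{A}$ equals the codomain of $j_{7n}$, and $j_{7n}$ is strict by
part~\ref{B:stable}.
So $\mathcal{A}$ is not contained in $\mathcal{B}$.
\end{proof}

One might hope that the inclusions asked for in Question~2 at least characterize
when $L'$ is a modality, as $j_6$ does.
Our last example shows that this fails for every class above the $L$-local maps.

\begin{eg}
Let $L$ be localization at the three maps
\[
  S^2 \to \unit, \qquad
  S^1 \vee S^1 \to S^1 \times S^1, \qquad
  K(\Z/4,1) \to K(\Z/2,1),
\]
the last of which is induced by the quotient homomorphism.
Call a group \emph{good} if it is abelian and $4g = 0$ implies $2g = 0$.
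The $L$-local types are the $1$-types whose loop groups are good, and the
$L'$-local types are the $2$-types whose double loop groups are good.
The map $K(\Z/4,2) \to K(\Z/2,2)$ has $L'$-local fibres and codomain, but its
domain is not $L'$-local.
So $L'$ is not a modality.

Nevertheless, every map $p : E \to B$ in $\{\eta_X\}^\bot$ is $L'$-\'etale.
The torus is $L$-local, so the second generator is a unit.
Hence $p$ is right orthogonal to its cobase change $\unit \to S^2$.
By~\cite[Theorem~3.10]{ChR}, this means that $p$ is \'etale for $1$-truncation.
So $p$ has the form $\sum_{i:I} P(g(i)) \to \sum_{j:J} P(j)$ for a map
$g : I \to J$ of $1$-types and a family $P$ over $J$.
A sum indexed by a $1$-type has the same double loop spaces as its summands, so
the $L'$-local types are closed under such sums.
By~\eqref{eq:sum}, $L'p$ is the map
$\sum_{i:I} L'P(g(i)) \to \sum_{j:J} L'P(j)$.
Thus $p$ and $L'p$ are compatible base changes of $g$, and the naturality square
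of $p$ is a pullback.
\end{eg}

\end{document}
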